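\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}

\title{A Short Proof of the Oracle Inequality for Ordered Smoothers With Exponential Weighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector observed in white Gaussian noise is estimated by exponential weighting of ordered smoothers. Chernousova, Golubev and Krymova \cite{CGK} showed that the risk of this estimate exceeds the oracle risk by at most a term logarithmic in the oracle risk. We give a short self-contained proof of their theorem, using only Stein's identity and the inequalities of Jensen and Cauchy--Schwarz. The proof needs fewer assumptions and halves the coefficient of the logarithm. The new coefficient is the best possible.
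\end{abstract}

\section{Introduction and main results}

We consider the Gaussian sequence model
\begin{equation}\label{model}
Y_i=\mu_i+\sigma\xi_i,\quad i=1,\ldots,n,
\end{equation}
with independent $\mathcal N(0,1)$ variables $\xi_i$, a known $\sigma>0$, and an unknown $\mu\in\mathbb R^n$. Products of vectors and inequalities between them are understood coordinatewise. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the $l_1$-norm. An estimate $\hat\mu$ has the risk $R(\hat\mu,\mu)=\E_\mu\|\hat\mu(Y)-\mu\|^2$.

We are given the linear estimates $\hat\mu^h(Y)=hY$, $h\in\cH$, and wish to combine them so as to come close to the oracle risk
\[
r^{\cH}(\mu)=\min_{h\in\cH}R(\hat\mu^h,\mu)
=\min_{h\in\cH}\bigl\{\|(1-h)\mu\|^2+\sigma^2\|h\|^2\bigr\}.
\]
The family $\cH$ has the structure introduced by Kneip \cite{K}.

\begin{definition}\label{def}
A finite set $\cH\subset[0,1]^n$ is called a set of ordered multipliers when
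\begin{itemize}
\item every $h\in\cH$ satisfies $h_1\ge\cdots\ge h_n$,
\item any two elements $h,g\in\cH$ satisfy $h\le g$ or $h\ge g$.
\end{itemize}
\end{definition}

For example, smoothing splines and Tikhonov regularization lead, in a suitable basis, to the multipliers $h_i=1/(1+\alpha\lambda_i)$, where $0\le\lambda_1\le\cdots\le\lambda_n$ and $\alpha>0$ runs over a grid. The spectral cut-off leads to $h_i=\mathbf 1\{i\le m\}$. These reductions are described in \cite{CGK}.

The classical way to choose $h$ relies on the unbiased risk estimate
\begin{equation}\label{ure}
\bar r^h=\|(1-h)Y\|^2+2\sigma^2\|h\|_1-\sigma^2n,
\qquad \E_\mu\bar r^h=R(\hat\mu^h,\mu).
\end{equation}
We recall Kneip's bound for this method, in the form given in \cite{CGK}, for comparison only.

\begin{theorem}[\cite{K}]\label{th:K}
If $\hat h$ minimizes $\bar r^h$ over $\cH$, then, with an absolute constant $K$ and for all $\mu\in\mathbb R^n$,
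\[
R(\hat\mu^{\hat h},\mu)\le r^{\cH}(\mu)+K\sigma^2\sqrt{1+r^{\cH}(\mu)/\sigma^2}.
\]
\end{theorem}

Exponential weighting replaces the minimizer by the average
\begin{equation}\label{ew}
\bar\mu(Y)=\sum_{h\in\cH}w^h\hat\mu^h(Y),\qquad
w^h=\frac{\pi^h\exp[-\bar r^h/(2\beta\sigma^2)]}{\sum_{g\in\cH}\pi^g\exp[-\bar r^g/(2\beta\sigma^2)]}.
\end{equation}
Leung and Barron \cite{LB} analyzed it for projections, and Dalalyan and Salmon \cite{DS} for affine estimates. With equal prior weights $\pi^h$, their remainder terms are of order $\sigma^2\log(\#\cH)$ and so grow as the grid is refined. Golubev \cite{Go} removed the dependence on $\#\cH$ for nested projections. Chernousova, Golubev and Krymova \cite{CGK} did so for ordered multipliers by means of the prior weights
\begin{equation}\label{prior}
\pi^h=1-\exp\Bigl\{-\frac{\|h^+\|_1-\|h\|_1}{\beta}\Bigr\},\qquad \pi^{h_{\max}}=1,
\end{equation}
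where $h^+$ is the successor of $h$ in $\cH$ and $h_{\max}$ is the largest element of $\cH$. From now on $\bar\mu$ is defined by \eqref{ew} and \eqref{prior}. Their assumption and their main theorem are as follows.

\begin{condition}\label{cond}
For some positive constants $K_\circ$ and $K^\circ$,
\begin{align}
\|h\|^2-\|g\|^2&\ge K_\circ\bigl(\|h\|_1-\|g\|_1\bigr)&&\text{whenever } h,g\in\cH,\ h\ge g,\label{c1}\\
\|h^+\|^2&\le K^\circ\|h\|^2&&\text{whenever } h\in\cH,\ h\ne h_{\max}.\label{c2}
\end{align}
\end{condition}

\begin{theorem}[{\cite[Theorem 1.3]{CGK}}]\label{th:CGK}
Under Condition \ref{cond}, for $\beta\ge4$ and all $\mu\in\mathbb R^n$,
\begin{equation}\label{old}
R(\bar\mu,\mu)\le r^{\cH}(\mu)+2\beta\sigma^2\log\biggl[\frac{r^{\cH}(\mu)}{\sigma^2}+\Psi\biggl(\frac{r^{\cH}(\mu)}{\sigma^2}\biggr)\biggr],
\end{equation}
where $\Psi:[0,\infty)\to(0,\infty)$ is nondecreasing and $\Psi(x)\le Cx/\log x$ for $x>1$.
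\end{theorem}

Here $\Psi$ and $C$ may depend on $\beta$, $K_\circ$ and $K^\circ$, but not otherwise on $\cH$ or $n$. The proof in \cite{CGK} constructs a random multiplier beyond which the weights decay exponentially. It locates this multiplier with maximal inequalities for ordered Gaussian and chi-square processes, and estimates the entropy of the weights separately on its two sides. Later, Bellec and Yang \cite{BY} obtained a remainder of order $\sigma^2$ by generic chaining. Their result concerns a different estimate, the $Q$-aggregate, and does not yield \eqref{old}.

Our aim is to prove Theorem \ref{th:CGK} without bounding the maximum of any random process. The argument gives the following stronger statement.

\begin{theorem}\label{th:main}
Let $\beta\ge4$ and let \eqref{c1} hold. There is a constant $C$, depending only on $\beta$ and $K_\circ$, such that for all $\mu\in\mathbb R^n$
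\begin{equation}\label{new}
R(\bar\mu,\mu)\le r^{\cH}(\mu)+\beta\sigma^2\log\biggl[C\biggl(1+\frac{r^{\cH}(\mu)}{\sigma^2}\biggr)\biggr].
\end{equation}
\end{theorem}

Three remarks relate this statement to Theorem \ref{th:CGK}.

\medskip\noindent
\textbf{Remark 1.} Theorem \ref{th:CGK} follows with $\Psi(x)=\sqrt{C(1+x)}$. Indeed,
\[
\beta\log[C(1+x)]=2\beta\log\Psi(x)\le2\beta\log[x+\Psi(x)],
\]
and $\Psi(x)\le\sqrt{2Cx}\le\sqrt{2C}\,x/\log x$ for $x>1$. In particular, we obtain the coefficient $1$ of $r^{\cH}(\mu)/\sigma^2$ under the logarithm in \eqref{old} for every $K_\circ>0$.

\medskip\noindent
\textbf{Remark 2.} The proof uses neither \eqref{c2} nor the first requirement of Definition \ref{def}.

\medskip\noindent
\textbf{Remark 3.} The coefficient $\beta$ in \eqref{new} cannot be decreased, even under the whole of Condition \ref{cond}. This is shown by the example in Section \ref{sec:ex}, which plays no part in the proof of the theorem.

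\section{Proofs}

Dividing $Y$ and $\mu$ by $\sigma$ does not change the weights, so we take $\sigma=1$. We abbreviate $R=R(\bar\mu,\mu)$ and $r=r^{\cH}(\mu)$. Given $Y$, draw two multipliers $H$ and $G$ independently from the distribution $(w^h)$. Let $\E_w$ be the expectation over this draw with $Y$ fixed, and let $\E$ be the full expectation. Then $\bar\mu=\bar hY$ with $\bar h=\E_wH\in[0,1]^n$, and in particular $R<\infty$.

The proof compares two measures of the spread of the weights,
\[
D=\E\|H-G\|_1,\qquad V=\E\|H^2-G^2\|^2.
\]
Spreading the weights adds about $2\beta\log D$ to the risk bound (Lemma \ref{le:cost}), but it also subtracts $V/12$ (Lemma \ref{le:gain}). Assumption \eqref{c1} and Lemma \ref{le:norm} give $D\le C(1+V)\sqrt{1+R}$. The subtracted term therefore absorbs everything except $2\beta\log\sqrt{1+R}$ and a constant.

Several ingredients are borrowed. The telescoping sum that opens the proof of Lemma \ref{le:cost} is from \cite{CGK}, and the rest of that proof is the standard entropy comparison with a Laplace density. Identity \eqref{sure} is the computation of \cite{LB}, carried out for linear estimates in \cite{DS} and \cite[Lemma 2.2]{CGK}. Its last term is discarded in \cite{CGK}, whereas we keep it. Exploiting a negative quadratic term in this way is familiar from $Q$-aggregation \cite{DRZ,BY}.

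\subsection{Auxiliary facts}

Write $\partial_i=\partial/\partial Y_i$. Stein's identity \cite{St} states that
\begin{equation}\label{stein}
\E(Y_i-\mu_i)f(Y)=\E\,\partial_if(Y)
\end{equation}
for every smooth $f$ such that $f$ and $\partial_if$ grow at most polynomially. By \eqref{ure} and \eqref{ew}, the weights are smooth and even in each $Y_i$, and
\begin{equation}\label{dw}
\partial_iw^h=\frac{Y_i}{\beta}\,w^h\bigl[\E_w(1-G_i)^2-(1-h_i)^2\bigr].
\end{equation}
Multiplying by $h_i$, summing over $h$, and symmetrizing in $H$ and $G$, we get
\begin{equation}\label{dh}
\partial_i\bar h_i=\frac{Y_i}{2\beta}\,\E_w(H_i-G_i)^2(2-H_i-G_i).
\end{equation}

The first lemma is the only step that uses the form of the prior weights.

\begin{lemma}\label{le:cost}
$\E\,\bar r^H\le r+2\beta\log[2{\rm e}(1+D/\beta)]$.
\end{lemma}

\noindent\textit{Proof.}
Put $t_h=\|h\|_1/\beta$, with $t_{h^+}=\infty$ for $h=h_{\max}$, so that $\pi^h{\rm e}^{-t_h}={\rm e}^{-t_h}-{\rm e}^{-t_{h^+}}$. Let $h^*$ attain the oracle risk and set $L^h=(\bar r^h-\bar r^{h^*})/(2\beta)$. For $g\ge h^*$ we have $\|(1-g)Y\|\le\|(1-h^*)Y\|$, hence $L^g\le t_g-t_{h^*}$. Thus
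\[
\sum_{g\in\cH}\pi^g{\rm e}^{-L^g}\ge{\rm e}^{t_{h^*}}\sum_{g\ge h^*}\bigl({\rm e}^{-t_g}-{\rm e}^{-t_{g^+}}\bigr)=1,
\]
which means that $w^h{\rm e}^{L^h}\le\pi^h$ for every $h$.

Since $\pi^h\le\min(1,t_{h^+}-t_h)$, the intervals $[t_h,t_h+\pi^h)$ are disjoint and have length at most $1$. So for any $a>0$ and $g\in\cH$,
\[
\sum_hw^h{\rm e}^{L^h-|t_h-t_g|/a}\le\sum_h\pi^h{\rm e}^{-|t_h-t_g|/a}
\le\int_{\mathbb R}{\rm e}^{(1-|t-t_g|)/a}\,dt=2a{\rm e}^{1/a}.
\]
Take $g=G$, average over $G$ and $Y$, and apply Jensen's inequality:
\[
\E L^H\le\log(2a)+\frac{1+\E|t_H-t_G|}{a}.
\]
Here $\E L^H=(\E\,\bar r^H-r)/(2\beta)$, and $\E|t_H-t_G|=D/\beta$ because $H\le G$ or $H\ge G$. It remains to choose $a=1+D/\beta$. \quad$\blacksquare$

\begin{lemma}\label{le:gain}
If $\beta\ge4$, then $R\le\E\,\bar r^H-V/12$.
\end{lemma}

\noindent\textit{Proof.}
Expanding $\|(\bar\mu-Y)+(Y-\mu)\|^2$ and using \eqref{stein}, we have
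\[
R=\sum_i\E\bigl[(1-\bar h_i)^2Y_i^2+2\bar h_i-1+2Y_i\partial_i\bar h_i\bigr].
\]
Substitute \eqref{dh} and $(1-\bar h_i)^2=\E_w(1-H_i)^2-\frac12\E_w(H_i-G_i)^2$ to obtain
\begin{equation}\label{sure}
R=\E\,\bar r^H-\sum_i\E\,Y_i^2(H_i-G_i)^2\Bigl[\frac12-\frac{2-H_i-G_i}{\beta}\Bigr].
\end{equation}
As $\beta\ge4$ and $0\le H_i+G_i\le2$, the bracket is at least $(H_i+G_i)/4\ge(H_i+G_i)^2/8$. Therefore
\[
R\le\E\,\bar r^H-\frac18\sum_i\E\,Y_i^2F_i,\qquad F_i=\sum_{h,g}w^hw^g(h_i^2-g_i^2)^2.
\]
Since $V=\sum_i\E F_i$, it suffices to show that $\E\,Y_i^2F_i\ge\frac23\E F_i$.

The function $F_i$ is nonnegative and even in $Y_i$. Of two points $\pm y$, the one with the sign of $\mu_i$ has the larger $\mathcal N(\mu_i,1)$ density, so $\mu_i\E\,Y_iF_i\ge0$. Moreover, \eqref{dw} gives $|\partial_iw^h|\le|Y_i|w^h/4$, whence $|\partial_iF_i|\le|Y_i|F_i/2$. Now \eqref{stein} with $f=Y_iF_i$ yields
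\[
\E\,Y_i^2F_i\ge\E(Y_i-\mu_i)Y_iF_i=\E F_i+\E\,Y_i\partial_iF_i\ge\E F_i-\tfrac12\E\,Y_i^2F_i,
\]
as required. \quad$\blacksquare$

\medskip
For a fixed multiplier $h$, the risk of $hY$ is at least $\|h\|^2$. Up to a constant, the same holds for the random multiplier $\bar h$.

\begin{lemma}\label{le:norm}
$\E\|\bar h\|^2\le8R$.
\end{lemma}

\noindent\textit{Proof.}
Fix $i$, condition on all $Y_j$ with $j\ne i$, and write $\bar h_i=u(Y_i)$. The function $u$ is nonnegative and even, and by \eqref{dh} it is nondecreasing on $[0,\infty)$. Consequently, for all real $y$ and $z$,
\[
|u(y)y-u(z)z|\ge\tfrac12\max\{u(y),u(z)\}\,|y-z|.
\]
Indeed, by symmetry we may assume $y\ge|z|$. Then $u(y)\ge u(z)$ and
\[
u(y)y-u(z)z\ge u(y)[y-\max(z,0)]\ge u(y)(y-z)/2.
\]
Let $Y_i'$ be an independent copy of $Y_i$. The mean square error is at least the variance, and $\E(y-Y_i')^2\ge1$ for every $y$. Hence, still conditionally,
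\begin{align*}
\E(\bar\mu_i-\mu_i)^2&\ge\tfrac12\E\bigl[u(Y_i)Y_i-u(Y_i')Y_i'\bigr]^2\\
&\ge\tfrac18\E\,u^2(Y_i)(Y_i-Y_i')^2\ge\tfrac18\E\,\bar h_i^2.
\end{align*}
Averaging over the other coordinates and summing over $i$ completes the proof. \quad$\blacksquare$

\subsection{Proof of Theorem \ref{th:main}}

Below, $C$ stands for positive constants that depend only on $\beta$ and $K_\circ$. Put $d_i=|H_i-G_i|$ and $s_i=H_i+G_i$. Since $H\le G$ or $H\ge G$, assumption \eqref{c1} says that $\sum_id_is_i\ge K_\circ\sum_id_i$. Together with $s_i^2\ge2K_\circ s_i-K_\circ^2$, this gives
\[
K_\circ^2\|H-G\|_1\le\sum_id_is_i^2\le\|H^2-G^2\|\,\|H+G\|.
\]
Next, by $d_i\le1$, the conditional independence of $H$ and $G$, and Lemma \ref{le:norm},
\[
\E\|H+G\|^2=\E\|H-G\|^2+4\E\|\bar h\|^2\le D+32R.
\]
The Cauchy--Schwarz inequality now yields $K_\circ^4D^2\le V(D+32R)$. Solving this quadratic inequality, we find
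\[
D\le K_\circ^{-4}V+K_\circ^{-2}\sqrt{32VR}\le C(1+V)\sqrt{1+R}.
\]
With this bound, Lemmas \ref{le:cost} and \ref{le:gain} give
\begin{equation}\label{last}
\begin{split}
R&\le r+\beta\log(1+R)+\bigl\{2\beta\log[C(1+V)]-V/12\bigr\}\\
&\le r+\beta\log(1+R)+C,
\end{split}
\end{equation}
because the expression in braces is bounded above on $V\ge0$. Finally, $\beta\log(1+R)\le R/2+C$, so \eqref{last} implies $1+R\le C(1+r)$. Inserting this in the logarithm in \eqref{last} proves \eqref{new}. \quad$\blacksquare$

\subsection{An example for Remark 3}\label{sec:ex}

Let $n=2m$, where $m=N^2$ and $N\to\infty$. Take $\mu_i=\sqrt2$ for $i\le m$ and $\mu_i=0$ for $i>m$. Let $h(x,y)$ have its first $m$ coordinates equal to $1/2+x/m$ and the others equal to $1/2+y/m$. Fix $\gamma\in(0,\beta)$, put $\ell=\gamma\log m$ and $h^0=h(\ell,0)$, and consider
\[
\cH=\{h^0\}\cup\{h(\ell+k,\ell+k):\ k=1,\ldots,N\}.
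\]
For large $N$ these are ordered multipliers with coordinates in $[1/2,1]$, so Condition \ref{cond} holds with $K_\circ=1$ and $K^\circ=4$. All the prior weights lie in $[1-{\rm e}^{-2/\beta},1]$.

On the two blocks of coordinates, the averages of $Y_i^2$ have means $3$ and $1$, and the averages of $Y_i(Y_i-2\mu_i)$ have means $-1$ and $1$. All four have variance $O(1/m)$. Expanding the squares, we obtain for $0\le x,y\le2N$
\begin{align*}
\bar r^{h(x,y)}&=\bar r^{h(0,0)}+y-x+\eta_1(x,y),\\
\|h(x,y)Y-\mu\|^2&=\|Y/2-\mu\|^2+y-x+\eta_2(x,y),
\end{align*}
where $\E\sup_{x,y}|\eta_j(x,y)|=O(1)$. The first line gives
\[
w^{h^0}=O_P\bigl({\rm e}^{\ell/(2\beta)}/N\bigr)=O_P\bigl(N^{\gamma/\beta-1}\bigr),
\]
and so $\E w^{h^0}\to0$ because $w^{h^0}\le1$. Note that $\E\|Y/2-\mu\|^2=m$ and that $\bar h=h(x,y)$ with $x-y=\ell w^{h^0}$. The second line therefore gives
\[
r=m-\ell+O(1),\qquad R=m-\ell\,\E w^{h^0}+O(1).
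\]
Hence $R-r=(\gamma+o(1))\log r$, where $\gamma$ may be arbitrarily close to $\beta$.

\begin{thebibliography}{9}

\bibitem{BY} Bellec, P. C. and Yang, D. (2019). The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers. arXiv:1905.12517.

\bibitem{CGK} Chernousova, E., Golubev, Yu. and Krymova, E. (2013). Ordered smoothers with exponential weighting. \textit{Electron. J. Statist.} \textbf{7}, 2395--2419. Statements and their numbers are quoted from the preprint arXiv:1211.4207.

\bibitem{DRZ} Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning using greedy $Q$-aggregation. \textit{Ann. Statist.} \textbf{40}, 1878--1905.

\bibitem{DS} Dalalyan, A. S. and Salmon, J. (2012). Sharp oracle inequalities for aggregation of affine estimators. \textit{Ann. Statist.} \textbf{40}, 2327--2355.

\bibitem{Go} Golubev, G. K. (2012). Exponential weighting and oracle inequalities for projection estimates. \textit{Probl. Inf. Transm.} \textbf{48}, no.~3. arXiv:1206.4285.

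\bibitem{K} Kneip, A. (1994). Ordered linear smoothers. \textit{Ann. Statist.} \textbf{22}, 835--866.

\bibitem{LB} Leung, G. and Barron, A. R. (2006). Information theory and mixing least-squares regressions. \textit{IEEE Trans. Inform. Theory} \textbf{52}, 3396--3410.

\bibitem{St} Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. \textit{Ann. Statist.} \textbf{9}, 1135--1151.

\end{thebibliography}

\end{document}
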